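\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Och}{\Omega^{\mathrm{ch}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\hY}{\widehat{Y}}
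\newcommand{\hU}{\widehat{U}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Quantum Chiral de Rham Complex, \\ T-duality, and Flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology of the chiral de Rham complex of a smooth variety is a vertex algebra that receives no contribution from rational curves. We construct its instanton corrections along the exceptional locus of a crepant resolution, for any complete variety with isolated Gorenstein toric singularities. No global toric description is assumed. The method is to replace a formal neighborhood of the exceptional locus by its T-dual, and to deform the dual. We obtain one family of differential graded vertex algebras that degenerates to the chiral de Rham complex of every locally toric crepant resolution. The cohomology of a generic member has finite-dimensional weight spaces, and its character is the elliptic genus. For a simple flop the family is parametrized by $\PP^1$, and the two sides of the flop appear at $0$ and $\infty$. We prove that its weight zero part is the quantum cohomology ring defined by the flopping curves. In dimension three, this derives the Aspinwall-Morrison formula from the chiral de Rham complex.
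\end{abstract}

\maketitle

\section*{Introduction}

Strings probe a space by means of loops, so they may fail to tell apart two spaces of different topology. The chiral de Rham complex of Malikov, Schechtman and Vaintrob \cite{MSV} makes part of this picture rigorous. It is a sheaf $\Och_X$ of vertex algebras on a smooth variety $X$. If $X$ is complete, $H^*(X,\Och_X)$ is a vertex algebra whose weight zero part is the Hodge cohomology ring, and whose character is the elliptic genus \cite{BL}. Physically, it is the perturbative approximation to the half-twisted sigma model \cite{Kap,W2}. Being built from infinitesimal loops, it does not depend on a K\"ahler class or a $B$-field, and it does not see rational curves. Restoring these instanton contributions has been a basic problem since the subject began. Borisov \cite{Bo1,Bo2} proposed a solution for Calabi-Yau hypersurfaces and complete intersections in toric varieties. Malikov and Schechtman \cite{MS} obtained quantum cohomology rings of toric varieties by deforming chiral de Rham cohomology. These constructions need a global toric description of $X$, and we know of none that does without one.

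Our starting point is the work of Linshaw and Mathai \cite{LM1} on topology change. They showed that circle bundles with flux which are T-dual in the sense of \cite{BEM} give rise to isomorphic vertex algebras, built from the invariant parts of their chiral de Rham complexes. This was extended to nonzero momenta in \cite{LM2}, and applied to mirror symmetry for Hopf surfaces in \cite{AAG}. In these works the torus acts freely. The other basic change of topology in string theory is the \emph{flop} \cite{AGM,W1}. Here a torus acts only near the exceptional locus, and it has fixed points. Instantons can no longer be ignored, since the two sides of a flop generally have different cohomology rings, and hence different chiral de Rham cohomologies. It is known that they have the same elliptic genus \cite{Tot,BL2}, and the same quantum cohomology after analytic continuation \cite{LR,LLW}. One expects a family of vertex algebras that explains both facts.

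Our first goal is to construct such a family. Let $\bX$ be a complete variety with isolated Gorenstein toric singularities, and let $g$ be a choice of complexified K\"ahler parameters at the singular points. Without choosing a resolution, we define a differential graded vertex algebra $\cV_g$, which we call the \emph{quantum chiral de Rham complex}. Let $\cH_g$ be its cohomology. For every crepant resolution $X\ra\bX$ that is toric near the exceptional locus, we prove the following (Theorems \ref{thm:limit} and \ref{thm:finite}).
\begin{enumerate}
\item The algebras $\cV_g$ have a one-parameter degeneration whose special fiber is quasi-isomorphic, as a differential graded vertex algebra, to $\RG(X,\Och_X)$.
\item For generic $g$, the vertex algebra $\cH_g$ has nonnegative weights and finite-dimensional weight spaces. Its character is the elliptic genus of $X$.
\item $\cH_g$ contains $H^0(X,\Och_X)$. In particular, it contains the $N=2$ algebra of \cite{MSV} when $X$ is Calabi-Yau.
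\end{enumerate}
Thus the chiral de Rham cohomologies of all these resolutions are limits of one family.

Our second goal is to show that these corrections are the ones predicted by Gromov-Witten theory. Let $X\dashrightarrow X^+$ be the flop of a projective space $\PP^r$ with normal bundle $\cO(-1)^{r+1}$. There is then a single parameter $q\in\PP^1$, and
$$\cH_0\cong H^*(X,\Och_X),\qquad \cH_\infty\cong H^*(X^+,\Och_{X^+}).$$
We prove that for all $q$ outside a countable set, the weight zero part of $\cH_q$ is the cohomology of $X$ with the quantum product defined by the curves in $\PP^r$ (Theorem \ref{thm:ring} and Corollary \ref{cor:GW}). For a curve $C$ in a threefold and divisor classes $a,b$, the product is
$$a*b=a\cup b+\frac{q}{1-q}\,(a\cdot C)(b\cdot C)\,[C].$$
This is the multiple cover formula of Aspinwall and Morrison \cite{AM,Voi}. No moduli space of curves enters our construction.

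\subsection{T-duality} The completion of $\bX$ at a singular point carries an infinitesimal torus action. T-duality along this torus produces a Landau-Ginzburg model on the dual torus \cite{HV}. Its chiral version is a complex built by Borisov \cite{Bo1} from a lattice vertex algebra, and interpreted in these terms by Frenkel and Losev \cite{FL}. The K\"ahler parameters become coefficients of the dual superpotential, where they can be varied algebraically. We show that Borisov's complex has a completion that is again a vertex algebra. Away from the singular point this completion does not depend on the parameters, and it resolves the ordinary chiral de Rham complex. It can therefore be glued to the chiral de Rham complex of the smooth locus of $\bX$.

The local complexes, their degenerations, and the use of generic coefficients are due to Borisov. What is new here is the global algebra, its comparison with resolutions, its finiteness, and the computation of its product. That computation presents the quantum ring as a quotient of a larger ring, an idea familiar from \cite{Bat,MP,GW}.

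The results have three limitations. We correct only for curves contracted to isolated toric singularities. We identify the product with Gromov-Witten invariants only for simple flops. Finally, we fix formal toric coordinates at each singular point, and we do not prove that $\cH_g$ is independent of them in positive weight.

\subsection{Outline of paper} In \S\ref{sect:toric} we describe the singularities that we consider, and the rings that parametrize their T-duals. In \S\ref{sect:vertex} we collect the constructions with vertex algebras that we need. In \S\ref{sect:cdr} we recall the chiral de Rham complex and prove a gluing lemma. In \S\ref{sect:Tdual} we recall Borisov's complex and construct its completion. In \S\ref{sect:quantum} we define the quantum chiral de Rham complex and prove (1)--(3). The product for flops is computed in \S\ref{sect:flops}.

\tableofcontents

\section{Toric singularities, crepant resolutions and flops}\label{sect:toric}

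\subsection{Toric singularities} We work over $\CC$ and follow \cite{Ful} for toric geometry. Let $M$ and $N$ be dual lattices of rank $d\geq2$, and let $T=\Spec\CC[M]$, with characters $x^m$. Let $\sigma\subset N_{\mathbb R}$ be a strictly convex rational cone of dimension $d$ whose proper faces are smooth. We assume that some element $\deg\in M$ takes the value $1$ on all primitive ray generators. Then $Y=\Spec\CC[\sigma^\vee\cap M]$ has an isolated Gorenstein singularity. Set
$$\Delta=\{n\in\sigma\cap N\mid \deg n=1\},\qquad \hO=\CC[[\sigma^\vee\cap M]],\qquad \hY=\Spec\hO .$$

By a \emph{triangulation} we mean a fan $\Sigma$ with support $\sigma$, whose cones are smooth and are generated by elements of $\Delta$. We also require a convex function $\varphi$ on $\sigma$, integral on $\sigma\cap N$, whose domains of linearity are the maximal cones of $\Sigma$. We assume that a triangulation exists. Every element of $\Delta$ spans a ray of $\Sigma$, and the fan $\partial\sigma$ of proper faces of $\sigma$ is a subfan of $\Sigma$. For $\Phi=\Sigma$ or $\partial\sigma$, let $Y_\Phi$ be the associated toric variety, with affine charts $U_\tau$ for $\tau\in\Phi$. We write $\hY_\Phi$ and $\hU_\tau$ for their base changes along $\hY\ra Y$. Thus $\hY_{\partial\sigma}$ is the punctured spectrum of $\hO$.

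Throughout the paper, $\bX$ is a complete variety of dimension $d$ with finitely many singular points, and $X^\circ$ is its smooth locus. At each singular point $p$ we fix a cone $\sigma$ as above and an isomorphism $\hO_{\bX,p}\cong\hO$. A \emph{toric resolution} of $\bX$ is a proper morphism $\pi:X\ra\bX$ from a smooth variety, which is an isomorphism over $X^\circ$, and whose base change to each $\hY$ is $\hY_\Sigma\ra\hY$ for some triangulation $\Sigma$. Such a resolution is crepant.

We shall write as though there is one singular point. In general, all local data are chosen separately at each point, and each local algebra is replaced by the product of the algebras at the various points.

\subsection{The dual rings} Let $S=\CC[u_n\mid n\in\Delta]$, graded by $N$ with $u_n$ in degree $n$. We need several graded quotients $R=\bigoplus_nR_n$ of $S$.

For $\Phi=\Sigma$ or $\partial\sigma$, let $R_\Phi$ be the Stanley-Reisner ring. It is the quotient of $S$ by the monomials whose variables do not all lie in one cone of $\Phi$. It has one basis monomial for each lattice point of the support of $\Phi$. We abbreviate $R_{\partial\sigma}$ to $R_\partial$. For a single cone $\tau\in\Sigma$, set $R_\tau=\CC[u_n\mid n\in\Delta\cap\tau]$, regarded as a quotient of $S$.

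For $g\in(\CC^*)^\Delta$, let $R_g$ be the semigroup ring $\CC[\sigma\cap N]$, with basis $\check x^n$, regarded as a quotient of $S$ by $u_n\mapsto g_n\check x^n$. As a quotient of $S$, it depends only on the image of $g$ in
$$(\CC^*)^\Delta/\mathrm{Hom}(N,\CC^*)\cong H^2(Y_\Sigma,\CC^*),$$
which is the space of complexified K\"ahler parameters.

Given $g$, a triangulation $(\Sigma,\varphi)$, and $t\in\CC$, let $R^t$ have basis $[n]$ for $n\in\sigma\cap N$, with
\begin{equation}\label{eq:Rt}
[n][n']=t^{\varphi(n)+\varphi(n')-\varphi(n+n')}[n+n'],\qquad u_n\mapsto g_n[n].
\end{equation}
The exponent is nonnegative, and it vanishes exactly when $n$ and $n'$ lie in a common cone of $\Sigma$. Hence $R^0=R_\Sigma$. For $t\neq0$, the map $[n]\mapsto t^{\varphi(n)}\check x^n$ identifies $R^t$ with $R_{g(t)}$, where $g(t)_n=g_nt^{\varphi(n)}$.

We call a graded quotient $R$ of $S$ \emph{admissible} if $S\ra R_\partial$ factors through $R$. The rings $S$, $R_\Sigma$, $R_g$ and $R_\partial$ are admissible.

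\begin{example}[Simple flops]\label{ex:flop}
Let $r\geq1$ and $d=2r+1$. Let $N$ be generated by $n_0,\dots,n_r,n'_0,\dots,n'_r$ with the single relation $\sum n_i=\sum n'_i$, and let $\sigma$ be spanned by these vectors. Then $Y$ is the cone over $\PP^r\times\PP^r$. Write $u_i,v_i$ for the variables attached to $n_i,n'_i$, and set
$$\bu=u_0\cdots u_r,\qquad \bv=v_0\cdots v_r,\qquad R_q=S/(\bu-q\bv),\qquad R_\infty=S/(\bv).$$
For $q\neq0,\infty$ these are the rings $R_g$. The rings $R_0$ and $R_\infty$ are the Stanley-Reisner rings of the two triangulations of $\sigma$, and $R_\partial=S/(\bu,\bv)$. For the triangulation $\Sigma$ with $R_\Sigma=R_0$, the variety $Y_\Sigma$ is the total space of $\cO(-1)^{r+1}$ over $\PP^r$. Its zero section is the intersection of the toric divisors attached to $v_0,\dots,v_r$. The divisors attached to the $u_i$ meet the zero section in its coordinate hyperplanes.

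Let $X$ be a smooth complete variety, and let $X\ra\bX$ contract disjoint subvarieties $Z\cong\PP^r$ with normal bundle $\nu=\cO(-1)^{r+1}$ to normal points. The groups $H^1(Z,(T_Z\oplus\nu)\otimes\mathrm{Sym}^k\nu^*)$ vanish for $k\geq1$. So the formal neighborhood of $Z$ is that of the zero section of $\nu$ \cite{Gra}. Hence $X$ is a toric resolution of $\bX$, and the flop $X^+$ corresponds to the other triangulation.
\end{example}

\section{Vertex algebras}\label{sect:vertex}

Our vertex algebras are superalgebras over $\CC$, with products $a_{(k)}b$ for $k\in\ZZ$ as in \cite{Kac}. They have three $\ZZ$-gradings, called \emph{weight}, \emph{charge} and \emph{degree}. Charge and degree are additive, and the product $a_{(k)}b$ has weight $\mathrm{wt}(a)+\mathrm{wt}(b)-k-1$. We write $A[w,j]$ for the part of $A$ of weight $w$ and charge $j$, and $A[w]$ for the part of weight $w$. A \emph{dg vertex algebra} has an odd, square-zero derivation of degree one that preserves weight and charge. Its cohomology $H(A)$ is a vertex algebra.

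\subsection{Homotopy limits} We use the Thom-Whitney construction \cite{NA}. Let $(A_i)$ be a diagram of dg vertex algebras indexed by a finite partially ordered set. An element of $\holim A_i$ assigns to each chain of arrows $i_0\ra\cdots\ra i_k$ a polynomial differential form on the $k$-simplex with values in $A_{i_k}$, compatibly with restriction to faces. Polynomial forms constitute a commutative dg algebra, so $\holim A_i$ is a dg vertex algebra. Integration over simplices is a quasi-isomorphism onto the usual finite total complex $\bigoplus A_{i_k}[-k]$. In particular, $\holim$ preserves quasi-isomorphisms.

The main case is a diagram
\begin{equation}\label{eq:zigzag}
A\ra D\la E\ra F\la B
\end{equation}
in which $E\ra D$ and $E\ra F$ are quasi-isomorphisms. An element of its homotopy limit $C$ consists of an element of each of the five algebras, together with a path for each arrow. The following facts will be used repeatedly.
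\begin{enumerate}
\item[(a)] The projection $C\ra B$ is surjective. Indeed, join the image of $b\in B$ to $0\in F$ by a linear path, and take all other entries to be zero.
\item[(b)] The kernel of $C\ra B$ is naturally quasi-isomorphic to the homotopy fiber of $A\ra D$.
\item[(c)] If $B\ra F$ is a quasi-isomorphism, so is the projection $C\ra A$.
\end{enumerate}

The same construction can be applied to the Godement resolution of a sheaf of vertex algebras with nonnegative weights, one weight and charge at a time. It gives a dg vertex algebra $\RG$ that computes sheaf cohomology with its cup products. It is functorial in the space and the sheaf, and it receives a homomorphism from the algebra of global sections.

\subsection{The lattice algebra} Give $M\oplus N$ the even bilinear form for which $M$ and $N$ are isotropic and are paired by $\langle\cdot,\cdot\rangle$. Let $V_{M\oplus N}$ be its lattice vertex algebra, formed with the cocycle $(m+n,m'+n')\mapsto(-1)^{\langle m',n\rangle}$. Let $\cE$ be the $bc$-system with generators $\psi^m$ of weight $0$ and $\psi_n$ of weight $1$, linear in $m$ and $n$, such that $\psi_n(z)\psi^m(w)\sim\langle m,n\rangle(z-w)^{-1}$. Set
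$$\cL=V_{M\oplus N}\otimes\cE=\bigoplus_{m\in M,\ n\in N}\cL_{m,n},$$
where $\cL_{m,n}$ is the Fock space built on $e^{m+n}$. This vector has weight $\langle m,n\rangle$. Let $f$ denote fermion number, which is $1$ on $\psi^m$ and $-1$ on $\psi_n$. On $\cL_{m,n}$ we define the degree to be $\deg n$, and the charge to be $f+\deg n$.

A vector of fermion number $f$ in a rank one $bc$-system has weight at least $f(f-1)/2$. Therefore a nonzero vector in $\cL_{m,n}[w,j]$ satisfies
\begin{equation}\label{eq:bound}
w\geq\langle m,n\rangle+\frac{f^2}{2d}-\frac f2,\qquad f=j-\deg n.
\end{equation}
Each $\cL_{m,n}[w,j]$ is finite-dimensional.

\section{The chiral de Rham complex}\label{sect:cdr}

We use the algebraic chiral de Rham complex of \cite{MSV}. On an affine open set with \'etale coordinates $\gamma^1,\dots,\gamma^d$, its space of sections is the tensor product of the ring of functions with the free supercommutative algebra on
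$$\partial^k\beta_i,\qquad\partial^kb_i,\qquad\partial^kc^i,\qquad\partial^{k+1}\gamma^i,\qquad k\geq0.$$
Here $\beta_i,b_i,c^i$ have weights $1,1,0$ and charges $0,-1,1$. All sections have degree zero. We do not use the chiral de Rham differential.

Each sheaf $\Och[w,j]$ has a natural finite filtration whose quotients are tensor bundles. It vanishes if $w<0$, and for fixed $w$ it vanishes for all but finitely many $j$. Moreover $\Och[0,j]=\Omega^j$. We abbreviate $\RG(W,\Och_W)$ to $\RG(W)$.

The local construction uses only the functions $\gamma^i$ and the dual derivations, and the formulas for changing coordinates use only the chain rule; see \cite[\S3]{MSV} and \cite{GMS}. So $\Och$ is also defined on $\hY_\Phi$, provided we use differentials that are continuous on $\hO$. These form a locally free sheaf of rank $d$, which is the pullback of the cotangent sheaf of $Y_\Phi$. It is likewise the pullback of the cotangent sheaf of $X^\circ$ if $\Phi=\partial\sigma$, and of a toric resolution $X$ if $\Phi=\Sigma$. Coordinates on these varieties therefore pull back to coordinates on $\hY_\Phi$. We obtain pullback homomorphisms of chiral de Rham complexes, which induce the usual pullback on tensor bundles.

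\begin{lemma}\label{lem:MV}
Let $\pi:X\ra\bX$ be a toric resolution. Then the square
$$\begin{CD}\RG(X)@>>>\RG(\hY_\Sigma)\\@VVV@VVV\\ \RG(X^\circ)@>>>\RG(\hY_{\partial\sigma})\end{CD}$$
is homotopy cartesian.
\end{lemma}

\begin{proof}
We must show that pullback is an isomorphism on cohomology with supports in $\pi^{-1}(p)$. By the filtration, it suffices to prove this for a vector bundle on $X$. Its cohomology with supports is a module over $\cO_{\bX,p}$ in which every element is killed by a power of the maximal ideal. Such a module is unchanged by tensoring with $\hO$. By flat base change, the tensor product is the cohomology with supports on $\hY_\Sigma$.
\end{proof}

\section{T-duality for toric varieties}\label{sect:Tdual}

\subsection{Borisov's complex} There is a canonical isomorphism
$$\Och(T)\cong\bigoplus_{m\in M}\cL_{m,0}.$$
It sends $x^m$ to $e^m$ and $d\log x^m$ to $\psi^m$. It sends the contraction and Lie derivative along the invariant vector field $n$ to $\psi_n$ and the Heisenberg field of $n$. Exchanging $M$ and $N$ identifies $\bigoplus_n\cL_{0,n}$ with the chiral de Rham complex of the dual torus, whose characters are $\check x^n=e^n$. The two algebras have the same invariant part $\cL_{0,0}$. On it, the two identifications differ by interchanging contractions and invariant one-forms, as in the T-duality map of \cite{LM1}.

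For a graded quotient $R$ of $S$, define
\begin{equation}\label{eq:B}
\cB(R)=\bigoplus_{m,n}\cL_{m,n}\otimes R_n\subset\cL\otimes R,\qquad \delta=\sum_{n\in\Delta}(\psi_ne^n)_{(0)}\otimes u_n.
\end{equation}
The odd fields $\psi_ne^n$ have weight one, charge zero and degree one, and their operator products with each other are regular. So $\cB(R)$ is a dg vertex algebra, functorial in $R$. The differential preserves the grading by $M$, and we write $\cB(R)_m$ for the graded pieces. For $R=R_g$, it is the zero mode of the differential of the superpotential $\sum g_n\check x^n$ of \cite{HV}.

\begin{theorem}[Borisov {\cite[\S\S6--7]{Bo1}}]\label{thm:Borisov}
Let $\tau$ be a cone of a triangulation. The restriction map $\Och(U_\tau)\ra\Och(T)\subset\cB(R_\tau)$ is a quasi-isomorphism of dg vertex algebras.
\end{theorem}

This reduces by tensor products to the affine line, where it is the bosonization of the $\beta\gamma$-system in \cite{FMS}.

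\subsection{Completion} By a \emph{translate} we mean a set $P=(m_0+\sigma^\vee)\cap M$ with $m_0\in M$. Any finite union of translates lies in a translate. For an $M$-graded vector space, its \emph{completion} is the space of formal series $\sum a_m$ whose support lies in some translate. Completion is an exact functor. For a vertex algebra, we complete each weight and charge separately and then take the direct sum. Let $\hB(R)$ be the completion of $\cB(R)$.

\begin{lemma}\label{lem:complete}
Fix a charge $j$ and a translate $P$. The weights occurring in charge $j$ in the spaces $\cB(R)_m$, $m\in P$, are bounded below. For each weight, only finitely many $n$ contribute to these spaces. Consequently each $\cB(R)_m[w,j]$ is finite-dimensional, and $\hB(R)$ is a dg vertex algebra.
\end{lemma}

\begin{proof}
There is a constant $C$ such that $\langle m,n\rangle\geq\langle m_0,n\rangle\geq-C\deg n$ for all $m\in P$ and $n\in\sigma$. So the right side of \eqref{eq:bound} is bounded below by a quadratic polynomial in $\deg n$ with positive leading coefficient. Only finitely many $n\in\sigma\cap N$ have a given degree. This proves the first two statements, and the finite-dimensionality follows.

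Let $a,b\in\hB(R)$ have definite weight and charge. Since $\sigma^\vee$ is strictly convex, each $M$-homogeneous component of $\sum(a_m)_{(k)}b_{m'}$ is a finite sum. The result is supported in a translate that does not depend on $k$, and its charge does not depend on $k$. By the first statement it vanishes for large $k$. Hence the sums in the Borcherds identity are finite, and the identity holds because it holds term by term.
\end{proof}

\begin{lemma}\label{lem:chart}
$\Och(\hU_\tau)$ is the completion of $\Och(U_\tau)$. Hence there is a quasi-isomorphism $\Och(\hU_\tau)\ra\hB(R_\tau)$, compatible with passage to faces of $\tau$.
\end{lemma}

\begin{proof}
For each translate $P$, the span of the $x^m$ with $m\in\tau^\vee\cap P$ is a finitely generated $\CC[\sigma^\vee\cap M]$-module. Its tensor product with $\hO$ consists of all series in these monomials. Taking the union over $P$ shows that $\cO(\hU_\tau)$ is the completion of $\cO(U_\tau)$. In toric coordinates, $\Och(U_\tau)[w,j]$ is a finite sum of shifted copies of $\cO(U_\tau)$. The products are given by homogeneous bidifferential operators, so they act on series term by term. This proves the first claim. The second follows from Theorem \ref{thm:Borisov} and the exactness of completion.
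\end{proof}

For $\Phi=\Sigma$ or $\partial\sigma$, define
$$D_\Phi=\holim_{\tau\in\Phi}\RG(\hU_\tau),\qquad E_\Phi=\holim_{\tau\in\Phi}\Och(\hU_\tau),\qquad F_\Phi=\holim_{\tau\in\Phi}\hB(R_\tau).$$
The arrows in these diagrams go from a cone to its faces.

\begin{lemma}\label{lem:chain}
The homomorphisms
\begin{equation}\label{eq:chain}
\RG(\hY_\Phi)\ra D_\Phi\la E_\Phi\ra F_\Phi\la\hB(R_\Phi)
\end{equation}
are quasi-isomorphisms, and they are compatible with restriction from $\Sigma$ to $\partial\sigma$. Likewise $H(\cB(R_\Phi))\cong H^*(Y_\Phi,\Och)$ as $M$-graded spaces.
\end{lemma}

\begin{proof}
The $\hU_\tau$ form an open cover that is closed under intersection, so the first map is a quasi-isomorphism. The second is one because $\hU_\tau$ is affine and $\Och[w,j]$ is filtered by vector bundles. The third is one by Lemma \ref{lem:chart}.

For the fourth, replace $F_\Phi$ by the finite total complex. This commutes with completion, so we may remove the hats. Fix $m,w,j$, and filter by $\deg n$. The filtration is finite by Lemma \ref{lem:complete}, and $\delta$ vanishes on its graded pieces. The contribution of a given $n$ to the total complex is $\cL_{m,n}[w,j]$ tensored with the cochain complex of the partially ordered set $\{\tau\in\Phi\mid n\in\tau\}$. This set is empty if $n$ is outside the support of $\Phi$. Otherwise it has a least element, so it is contractible. Its cohomology is therefore $(R_\Phi)_n$, as required.

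Compatibility with restriction is clear. The last statement follows from the same argument without completion.
\end{proof}

\subsection{Generic parameters} The finite-dimensional complexes $\cB(R_g)_m[w,j]$ have differentials that are linear in $g$, with rational coefficients. We call $g$ \emph{generic} if all these differentials have the largest possible rank. The generic $g$ form the complement of a countable union of proper subvarieties, defined over $\mathbb{Q}$. In Example \ref{ex:flop}, every transcendental $q$ is generic.

\begin{lemma}\label{lem:support}
Let $\Sigma$ be a triangulation, and fix $w$ and $j$.
\begin{enumerate}
\item The set of $m$ such that $H(\cB(R_\Sigma))_m[w,j]\neq0$ lies in a translate.
\item If $g$ is generic and $H(\cB(R_\Sigma))_m[w,j]=0$, then $H(\cB(R_g))_m[w,j]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\Och[w,j]$ on $Y_\Sigma$ has a finite filtration by $T$-equivariant vector bundles. Since $Y_\Sigma\ra Y$ is proper, their cohomology groups are finitely generated $\CC[\sigma^\vee\cap M]$-modules. So (1) follows from Lemma \ref{lem:chain}.

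The differential of $\cB(R^t)_m[w,j]$ is polynomial in $t$. If this complex is acyclic for $t=0$, it is acyclic for some $t\neq0$. So $\cB(R_{g'})_m[w,j]$ is acyclic for some $g'$, and hence for every generic $g$.
\end{proof}

\section{The quantum chiral de Rham complex}\label{sect:quantum}

Let $R$ be admissible. We define a dg vertex algebra
\begin{equation}\label{eq:V}
\cV(R)=\holim\Big(\RG(X^\circ)\ra D_{\partial\sigma}\la E_{\partial\sigma}\ra F_{\partial\sigma}\la\hB(R)\Big),
\end{equation}
where the last arrow factors through $\hB(R_\partial)$. This diagram has the form \eqref{eq:zigzag}, by Lemma \ref{lem:chain}. We call $\cV_g=\cV(R_g)$ the \emph{quantum chiral de Rham complex} of $\bX$, and we set $\cH_g=H(\cV_g)$.

Let $\cA=\cV(R_\partial)$. By (c), it is quasi-isomorphic to $\RG(X^\circ)$. Directly from the definition,
\begin{equation}\label{eq:fiber}
\cV(R)=\cA\times_{\hB(R_\partial)}\hB(R),
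\end{equation}
and both maps to $\hB(R_\partial)$ are surjective. Hence there is an exact sequence
\begin{equation}\label{eq:ideal}
0\ra\cI(R)\ra\cV(R)\ra\cA\ra0,\qquad \cI(R)=\ker\big(\hB(R)\ra\hB(R_\partial)\big).
\end{equation}
The ideal $\cI(R)$ involves only lattice points $n$ in the interior of $\sigma$. All dependence on $g$ comes from these.

\begin{theorem}[Large volume limits]\label{thm:limit}
Let $X\ra\bX$ be a toric resolution, with triangulation $(\Sigma,\varphi)$.
\begin{enumerate}
\item There are quasi-isomorphisms of dg vertex algebras
$$\RG(X,\Och_X)\la\cC\ra\cV(R_\Sigma).$$
Under them, the projections of $\cV(R_\Sigma)$ to $\cA$ and $\hB(R_\Sigma)$ correspond to restriction to $X^\circ$ and $\hY_\Sigma$.
\item For any $g$, the algebras $\cV(R^t)$, $t\in\CC$, have the same underlying graded vector space, and their differentials and products depend polynomially on $t$. The member at $t\neq0$ is $\cV_{g(t)}$, and the member at $t=0$ is $\cV(R_\Sigma)$.
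\end{enumerate}
\end{theorem}

\begin{proof}
Define
$$\cC=\holim\Big(\RG(X)\ra D_\Sigma\la E_\Sigma\ra F_\Sigma\la\hB(R_\Sigma)\Big).$$
By Lemma \ref{lem:chain} and (c), the projection $\cC\ra\RG(X)$ is a quasi-isomorphism. Restriction from $X$ to $X^\circ$ and from $\Sigma$ to $\partial\sigma$, together with the identity of $\hB(R_\Sigma)$, defines a homomorphism $\cC\ra\cV(R_\Sigma)$. It commutes with the surjections of both algebras onto $\hB(R_\Sigma)$. By (b) and Lemma \ref{lem:chain}, the induced map of kernels is quasi-isomorphic to the map between the homotopy fibers of the two rows in Lemma \ref{lem:MV}. That map is a quasi-isomorphism, hence so is $\cC\ra\cV(R_\Sigma)$. The statement about projections follows from the construction.

For (2), use the basis $[n]$ of \eqref{eq:Rt}. The function $\varphi$ is linear on each proper face of $\sigma$, so the map $R^t\ra R_\partial$ does not depend on $t$ in this basis. By \eqref{eq:fiber}, neither does the vector space $\cV(R^t)$. By Lemma \ref{lem:complete}, any given element involves only finitely many $n$. So the differential and products are polynomial in $t$. The members of the family were identified in \S\ref{sect:toric}.
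\end{proof}

\begin{theorem}[Finiteness]\label{thm:finite}
Let $X\ra\bX$ be a toric resolution, and let $g$ be generic. Then $\cH_g[w]$ is finite-dimensional for every $w$, and it vanishes for $w<0$. For all $w$ and $j$,
\begin{equation}\label{eq:euler}
\sum_k(-1)^k\dim\cH_g^k[w,j]=\chi\big(X,\Och_X[w,j]\big).
\end{equation}
Thus the character of $\cH_g$ is the elliptic genus of $X$. Moreover, for every $g$ there is an embedding of vertex algebras $H^0(X,\Och_X)\hookrightarrow\cH_g$.
\end{theorem}

\begin{proof}
Fix $w$ and $j$, and suppress them from the notation. By Lemma \ref{lem:support}, there is a translate $P$ such that $\cB(R)_m$ is acyclic for all $m\notin P$, both for $R=R_\Sigma$ and for $R=R_g$. A subscript $P$ on $\hB(R)$ or $\cI(R)$ will denote the series supported in $P$. Let $\cV_P(R)\subset\cV(R)$ be the preimage of $\hB(R)_P$, and let $\cA_P=\cV_P(R_\partial)$.

For the two rings $R$ in question, the quotient $\cV(R)/\cV_P(R)=\hB(R)/\hB(R)_P$ is the completion of an acyclic complex. So $\cV_P(R)$ has the same cohomology as $\cV(R)$. As in \eqref{eq:ideal}, there is an exact sequence
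\begin{equation}\label{eq:VP}
0\ra\cI(R)_P\ra\cV_P(R)\ra\cA_P\ra0.
\end{equation}

We claim that $\cI(R)_P$ is finite-dimensional. Only finitely many $n$ contribute to it, by Lemma \ref{lem:complete}. Each of them is interior to $\sigma$, so only finitely many $m\in P$ satisfy $\langle m,n\rangle\leq w$. This proves the claim. Both $R_\Sigma$ and $R_g$ are one-dimensional in each degree $n\in\sigma\cap N$. Hence $\cI(R_\Sigma)_P$ and $\cI(R_g)_P$ have the same dimension in every degree.

Take $R=R_\Sigma$ in \eqref{eq:VP}. By Theorem \ref{thm:limit}, the middle term has cohomology $H^*(X,\Och_X[w,j])$, which is finite-dimensional because $X$ is complete. So $\cA_P$ has finite-dimensional cohomology. Now take $R=R_g$. We conclude that $\cH_g[w,j]$ is finite-dimensional and that \eqref{eq:euler} holds.

Suppose next that the sheaf $\Och[w,j]$ is zero. Then $\cA$ and $\hB(R_\partial)$ are acyclic in this weight and charge. So is $\hB(R_g)$, by Lemmas \ref{lem:chain} and \ref{lem:support}. By \eqref{eq:fiber}, $\cH_g[w,j]=0$. This applies whenever $w<0$, and for fixed $w$ it applies to all but finitely many $j$. The first assertions follow. The numbers on the right of \eqref{eq:euler} are, up to the usual signs and shift of charge, the coefficients of the elliptic genus \cite{BL}.

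Finally, let $s\in H^0(X,\Och_X)$. Its restrictions to the $\hU_\tau$, $\tau\in\Sigma$, determine a single element of the completion of $\Och(T)$. Every $n\in\Delta$ spans a ray of $\Sigma$, so by Lemma \ref{lem:chart} this element is killed by each $(\psi_ne^n)_{(0)}$. It is therefore a cocycle in $\hB(R_g)$. The restrictions of $s$, joined by constant paths, form a cocycle in $\cV_g$. This defines a homomorphism $H^0(X,\Och_X)\ra\cH_g$. It is injective because its composition with the projection to $H^*(X^\circ,\Och)$ is injective.
\end{proof}

\begin{corollary}\label{cor:crepant}
For any two toric resolutions $X$ and $X'$ of $\bX$, the dg vertex algebras $\RG(X,\Och_X)$ and $\RG(X',\Och_{X'})$ are, up to quasi-isomorphism, degenerations of the same family $\cV_g$. \qed
\end{corollary}

\section{Flops and quantum cohomology}\label{sect:flops}

We now take $\pi:X\ra\bX$ as in Example \ref{ex:flop}, with exceptional components $Z_p\cong\PP^r$. For $q=(q_p)$ with $q_p\in\PP^1$, write $\cH_q$ for the cohomology of $\cV(R_q)$. By Theorem \ref{thm:limit},
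$$\cH_0\cong H^*(X,\Och_X),\qquad\cH_\infty\cong H^*(X^+,\Och_{X^+}).$$
If every $q_p$ is generic, Theorem \ref{thm:finite} applies. Then $\cH_q$ has nonnegative weights, so $\cH_q[0]$ is a supercommutative algebra under the $(-1)$-product. We shall compute this algebra. Set $\epsilon=(-1)^{r+1}$, and let $\Sigma$ be the triangulation with $R_\Sigma=R_0$.

\subsection{The local model in weight zero} For any $R$, the complex $\cB(R)_0[0]$ is the Koszul complex
$$K(R)=R\otimes\textstyle\bigwedge M_\CC,\qquad\delta\psi^m=\sum_{n\in\Delta}\langle m,n\rangle u_n.$$
Here we identify $u_n$ with $e^n\otimes u_n$. The linear forms $\delta\psi^m$ span the same space as the forms $u_i+v_k$. So a basis of $M$ gives a regular sequence in $S$, and
\begin{equation}\label{eq:koszul}
H(K(S))=\CC[h],\qquad [u_i]=h,\quad[v_i]=-h,\quad[\bu]=h^{r+1},\quad[\bv]=\epsilon h^{r+1}.
\end{equation}
The class $h$ has degree one and charge one. For $q\neq\epsilon$, it follows that $H(K(R_q))=\CC[h]/(h^{r+1})$. For $q=\epsilon$, all powers of $h$ are nonzero in $H(K(R_q))$, so this value is not generic.

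\begin{lemma}\label{lem:zero}
If $q=0$ or $q$ is generic, then $\cB(R_q)_m[0]$ is acyclic for $m\notin\sigma^\vee$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:chain} and \ref{lem:support}, it suffices to show that $H^*(Y_\Sigma,\Omega^j)_m=0$. Taking residues gives a finite resolution of $\Omega^j$ by sheaves of logarithmic forms on the closures $W$ of the torus orbits. These sheaves are equivariantly trivial vector bundles on $W$. Each $W$ is the total space of a sum of copies of $\cO(-1)$ over a projective space. Hence $H^k(W,\cO)=0$ for $k>0$, and $H^0(W,\cO)$ is a quotient of $\CC[\sigma^\vee\cap M]$.
\end{proof}

\begin{lemma}\label{lem:cycle}
Identify $\cH_0[0]$ with $\bigoplus H^k(X,\Omega^j)$ by Theorem \ref{thm:limit}.
\begin{enumerate}
\item If a class $a$ has component $\alpha h^i$ in $H(K(R_0))$, then $a|_{Z_p}=\alpha\,c_1(\cO(1))^i$.
\item For $0\leq k\leq r$, the cocycle $\bv u_0^k\in\cI(R_0)$ represents the class in $X$ of a linear subspace of codimension $k$ in $Z_p$.
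\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_n\subset Y_\Sigma$ be the toric divisor attached to $n\in\Delta$. The complex $\cB(R_\tau)$ resolves $\Och(U_\tau)$, and its quotient by the ideal generated by $u_n$ resolves $\Och(U_\tau\setminus D_n)$. So these ideals compute cohomology with supports in $D_n$. If $x^m$ is the toric coordinate on $U_\tau$ that defines $D_n$, then $u_n=\delta\psi^m$ in $\cB(R_\tau)$, and $\psi^m=d\log x^m$. Thus $u_n$ is the coboundary of the logarithmic derivative of a local equation of $D_n$. This is the cycle class of $D_n$ in $H^1_{D_n}(Y_\Sigma,\Omega^1)$. The opposite sign convention would multiply classes of codimension $i$ by $(-1)^i$, which does not affect \eqref{eq:product} below.

In particular $h$ restricts to $c_1(\cO(1))$ on the zero section. The restriction map $H^*(Y_\Sigma,\Omega^*)\ra H^*(\PP^r,\Omega^*)$ is $T$-equivariant, and $T$ acts trivially on the target. So it kills all components with $m\neq0$. The restriction map for $\hY_\Sigma$ is its $\hO$-linear extension, and (1) follows.

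For (2), by \eqref{eq:koszul} the cocycle $\bv u_0^k$ is cohomologous to $\bv u_1\cdots u_k$ inside $\bv K(R_0)\subset\cI(R_0)$. This is a product of the classes, with supports, of $r+1+k$ divisors that meet transversally in a linear subspace of the zero section. So it is the cycle class of that subspace. By Theorem \ref{thm:limit} and Lemma \ref{lem:MV}, $\cI(R_0)$ computes cohomology with supports in $Z_p$ on each of $Y_\Sigma$, $\hY_\Sigma$ and $X$. Cycle classes are computed from local equations, so they correspond under these identifications.
\end{proof}

\subsection{The chiral ring}

\begin{theorem}[Quantum product]\label{thm:ring}
Suppose that every $q_p$ is generic. There is a linear isomorphism
$$\cH_q[0]\cong\bigoplus_{j,k}H^k(X,\Omega^j),$$
preserving degree and charge, under which the product of $\cH_q[0]$ is as follows. Let $a\in H^i(X,\Omega^i)$ and $b\in H^{l}(X,\Omega^{l})$ with $i,l\leq r<i+l$. Write $a|_{Z_p}=\alpha_p\,c_1(\cO(1))^i$ and $b|_{Z_p}=\beta_p\,c_1(\cO(1))^{l}$. Then
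\begin{equation}\label{eq:product}
a*b=a\cup b+\sum_p\frac{q_p}{1-\epsilon q_p}\,\alpha_p\beta_p\,[L_p],
\end{equation}
where $L_p\subset Z_p$ is a linear subspace of dimension $2r+1-i-l$. For all other pairs of bihomogeneous classes, $a*b=a\cup b$.
\end{theorem}

\begin{proof}
As usual we treat one singular point. For several points, one uses one map $\rho$ and one set of classes $e_k^\pm$ below for each point.

For an admissible ring $R$, let $\cB^+(R)\subset\hB(R)[0]$ consist of the series supported in $\sigma^\vee$, and let $\cV^+(R)\subset\cV(R)[0]$ be its preimage. These are subcomplexes, closed under the $(-1)$-product. Suppose that $q$ is zero or generic. By Lemma \ref{lem:zero} and the surjectivity of $\cV(R_q)\ra\hB(R_q)$, we have $H(\cV^+(R_q))=\cH_q[0]$.

We compare these algebras by mapping $\cV^+(S)$ onto each of them. The kernel of $S\ra R_q$ is supported on interior lattice points $n$. For such $n$ and $m\in\sigma^\vee$, the space $\cL_{m,n}[0]$ vanishes unless $m=0$. So there is an exact sequence
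\begin{equation}\label{eq:kirwan}
0\ra(\bu-q\bv)K(S)\ra\cV^+(S)\ra\cV^+(R_q)\ra0.
\end{equation}
Let $\widetilde H=H(\cV^+(S))$. The cocycles $\bu u_0^k$ and $\bv u_0^k$ lie in $\cI(S)$, and so they define classes
$$e_k^+=[\bu u_0^k],\qquad e_k^-=[\bv u_0^k]\ \in\widetilde H,\qquad k\geq0.$$
By \eqref{eq:koszul}, the cohomology of the first term of \eqref{eq:kirwan} has a basis that maps to the classes $e_k^+-qe_k^-$.

Projection to the component $m=0$ is multiplicative on $\cB^+(S)$, because $\sigma^\vee$ is strictly convex. It induces a multiplicative map $\rho:\widetilde H\ra\CC[h]$, and
$$\rho(e_k^+)=h^{r+1+k},\qquad\rho(e_k^-)=\epsilon h^{r+1+k}.$$
Since $q\neq\epsilon$, the elements $\rho(e_k^+-qe_k^-)$ form a basis of $h^{r+1}\CC[h]$. In particular the first map in \eqref{eq:kirwan} is injective on cohomology, and
\begin{equation}\label{eq:presentation}
\cH_q[0]=\widetilde H\big/\mathrm{span}\{e_k^+-qe_k^-\mid k\geq0\}.
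\end{equation}
Let $\widetilde H_{\leq r}$ be the set of classes whose image under $\rho$ is a polynomial of degree at most $r$. It is a complement to the span in \eqref{eq:presentation}, and it does not depend on $q$. So it maps isomorphically onto both $\cH_q[0]$ and $\cH_0[0]$. This defines the linear isomorphism in the theorem.

Let $a,b\in\widetilde H_{\leq r}$ be bihomogeneous. If $ab\in\widetilde H_{\leq r}$, then their product is the same for all $q$, so it is the cup product. This is the case unless $a$ and $b$ have bidegrees $(i,i)$ and $(l,l)$ with $i,l\leq r<i+l$. In that case write $\rho(a)=\alpha h^i$ and $\rho(b)=\beta h^l$, and set $k=i+l-r-1$. Then
$$ab=c+\alpha\beta\,e_k^+,\qquad c\in\widetilde H_{\leq r}.$$
Since $e_k^+$ vanishes in $\cH_0[0]$, the class $c$ corresponds to $a\cup b$. By Lemma \ref{lem:cycle}(1), $\alpha$ and $\beta$ are the numbers in the statement.

It remains to express $e_k^+$ in $\cH_q[0]$. The class $z_k=e_k^--\epsilon e_k^+$ satisfies $\rho(z_k)=0$, so it lies in $\widetilde H_{\leq r}$. In $\cH_0[0]$ it equals $e_k^-$, which is $[L_p]$ by Lemma \ref{lem:cycle}(2). In $\cH_q[0]$ we have
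$$e_k^+=qe_k^-=qz_k+\epsilon q\,e_k^+,\qquad\text{so}\qquad e_k^+=\frac{q}{1-\epsilon q}\,z_k.$$
This proves \eqref{eq:product}.
\end{proof}

\begin{corollary}\label{cor:GW}
Suppose that $X$ and $\bX$ are projective and every $q_p$ is generic. Then $\cH_q[0]$ is isomorphic to $H^*(X,\CC)$ with the small quantum product defined by the curves contracted by $\pi$. Here $q_p$ is the value assigned to the Novikov variable of a line in $Z_p$, and the series are summed as rational functions.
\end{corollary}

\begin{proof}
A connected curve contracted by $\pi$ lies in one $Z_p$, and its contribution depends only on the restrictions of the insertions to $Z_p$. We use the multiple cover formula of Lee, Lin and Wang \cite{LLW}, which for $r=1$ is that of \cite{AM,Voi}. Consider three classes that restrict to $c_1(\cO(1))^i$, $c_1(\cO(1))^l$ and $c_1(\cO(1))^{l'}$, where $1\leq i,l,l'\leq r$ and $i+l+l'=2r+1$. The formula states that their genus zero invariant in degree $e\geq1$ on $Z_p$ is $\epsilon^{e-1}$. All other three-point invariants of positive degree vanish for dimension reasons. Since $\sum_{e\geq1}\epsilon^{e-1}q^e=q/(1-\epsilon q)$, the quantum product is \eqref{eq:product}.
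\end{proof}

\begin{remark}
Interchanging the $u_i$ and the $v_i$ replaces $X$ by $X^+$ and $q$ by $q^{-1}$, without changing $\cV(R_q)$. So the same vertex algebra $\cH_q$ has the elliptic genus of both $X$ and $X^+$ as its character. Its weight zero part is both the quantum ring of $X$ at $q$ and that of $X^+$ at $q^{-1}$. For simple flops, this recovers the invariance of the elliptic genus \cite{Tot,BL2} and of the quantum product defined by the flopping curves \cite{LR,LLW}.
\end{remark}

\begin{remark}
Some restriction on $q$ is needed in Theorem \ref{thm:finite}. For $j>d$, both $\cA$ and $\hB(R_\partial)$ are acyclic in weight zero and charge $j$. So \eqref{eq:fiber} gives $\cH_q[0,j]=H(\hB(R_q))[0,j]$. At $q=\epsilon$ this contains the nonzero class $h^j$, and therefore $\cH_\epsilon[0]$ is infinite-dimensional. This value is the pole of \eqref{eq:product}, and it is the point at which the linear sigma model of \cite{W1} is singular. We do not determine here whether there are other exceptional values.
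\end{remark}

\end{document}
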